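\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry, url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim:}}{\hfill $\blacksquare$\par\medskip}

\begin{document}
\title{The Growth of the Gossip Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gossip monoid of rank $n$ consists of the states of knowledge which $n$ nodes can reach by pairwise exchanges of everything they know. We count its elements by length. If $m=n^\alpha$ with $0\leq\alpha<2$, then the number of states which need exactly $m$ exchanges is $n^{(\gamma+o(1))m}$, where $\gamma$ is $2-\alpha$, $1$ or $4-2\alpha$ according as $\alpha$ lies in $[0,1]$, $[1,3/2]$ or $[3/2,2)$. For $\alpha<3/2$ we determine the number up to a constant factor per exchange. Thus the gossip monoid grows like a free partially commutative monoid until length $n^{3/2}$, and more slowly thereafter.
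\end{abstract}

\maketitle

\section{Introduction}

Suppose that each of $n$ nodes starts with its own piece of information, and that the nodes communicate by two-way \textit{calls} in which both participants pass on all they know. The states of knowledge which can result form the \textit{gossip monoid} $G_n$. This is also the monoid of binary relations generated by the equivalence relations on $n$ points \cite{FJK}, and its elements are the reachability relations of undirected temporal graphs whose contacts occur one at a time.

The \textit{length} of a state is the least number of calls which produces it. The classical gossip problem, solved by Tijdeman \cite{Tijdeman}, Baker and Shostak \cite{BakSho} and Hajnal, Milner and Szemer\'edi \cite{HMS}, concerns the length of a single state, that of complete knowledge; it is $2n-4$ for $n\geq4$. The study of the whole monoid is more recent. Brouwer, Draisma and Frenk \cite{BDF} proved that every element has length at most $\binom n2$. Fenner, Johnson and Kambites \cite{FJK} proved that the membership problem is NP-complete, and Erlebach, Michail and Morawietz \cite{EMM} have studied the same recognition problem for several kinds of temporal graph. The identities satisfied by $G_n$ were determined by Johnson and Fenner \cite{JF}.

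The question singled out in \cite{FJK} is that of counting the elements. They have been enumerated by computer for $n\leq9$ \cite{BDF}, and Brouwer \cite{Brouwer} tabulates how many there are of each length. The hardness of membership makes it unlikely that they can be counted by first characterising them, and we know of no earlier asymptotic formula for the entries of this table.

In this paper we find the logarithm of these entries asymptotically, at all lengths up to $n^{2-o(1)}$. The number of elements of length $m$ is approximately
$$(n^2/m)^m \ \text{ for } m\leq n,\qquad n^m \ \text{ for } n\leq m\leq n^{3/2},\qquad (n^2/m)^{2m} \ \text{ for } m\geq n^{3/2}.$$
The first two expressions are what one would get if the only relations in $G_n$ were that disjoint calls commute. Indeed we show that, up to length $n^{3/2-\varepsilon}$, all the other relations together cost only a constant factor per call. Beyond $n^{3/2}$ they reduce the growth by a polynomial factor per call, which we identify. The estimate leaves out a final range of nearly quadratic lengths, and so does not give an asymptotic formula for $\log|G_n|$ itself.

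The rest of the paper has five sections. Section~\ref{sec_gossip} fixes notation. Section~\ref{sec_problems} states the main theorem and outlines the proof. Section~\ref{sec_upper} proves the upper bounds, and Sections~\ref{sec_short} and~\ref{sec_long} prove the lower bounds.

\section{The Gossip Monoid}\label{sec_gossip}

In this section we recall the definitions and describe the product of a sequence of calls. We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the logarithm to base $2$. Implied constants are absolute unless a subscript indicates otherwise.

A state of knowledge is an $n\times n$ boolean matrix $A$, where $A_{i,j}=1$ means that node $j$ has heard the \textit{scandal} originally known only to node $i$. Such matrices are multiplied with maximum in place of addition. A call between distinct nodes $i$ and $j$ acts by right multiplication by the matrix obtained from the identity by adding $1$s in positions $(i,j)$ and $(j,i)$. These matrices generate $G_n$.

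A \textit{word} is a finite sequence of calls; we always regard different terms of a word as different calls. A \textit{chain} is a subsequence in which consecutive calls share a node. If $A$ is the product of the word and $i\neq j$, then $A_{i,j}=1$ exactly if some chain begins with a call involving $i$ and ends with a call involving $j$.

For calls $x$ and $y$ of a word, write $x\leq y$ if some chain begins with $x$ and ends with $y$. Let $P_x$ be the set of nodes involved in some call $y\leq x$, and $F_x$ the set of nodes involved in some call $y\geq x$. Thus $P_x$ lists the scandals known to the participants after $x$, and $F_x$ lists the nodes to which this knowledge goes on to spread. The product $A$ is equal to $1$ throughout $P_x\times F_x$, and
\begin{equation}\label{monotone}
x\leq y \quad\Longrightarrow\quad P_x\subseteq P_y \ \text{ and } \ F_x\supseteq F_y.
\end{equation}

We call two words \textit{equivalent} if every node calls the same partners in the same order in both. In that case the first call of one word can be moved to the front of the other by exchanging it with disjoint calls. By induction, equivalent words differ only by such exchanges, and so have the same product. The equivalence classes are the elements of a free partially commutative monoid \cite{CF}.

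\section{Counting Problems in the Gossip Monoid}\label{sec_problems}

We shall estimate two quantities:
\begin{itemize}
\item $s_n(m)$, the number of elements of $G_n$ of length exactly $m$;
\item $g_n(m)$, the number of elements of $G_n$ of length at most $m$.
\end{itemize}
In terms of networks, $\log g_n(m)$ is the number of bits needed to record who knows what after $m$ calls. Throughout, we put
$$\Lambda=(\log n)^{2/3}\qquad\text{and}\qquad
\kappa=\kappa(n,m)=\begin{cases} n^2/m & \text{if } 1\leq m\leq n,\\ n & \text{if } n\leq m\leq n^{3/2},\\ n^4/m^2 & \text{if } n^{3/2}\leq m\leq n^2.\end{cases}$$

\begin{theorem}\label{mainthm}
There is an absolute constant $c$ such that, for all sufficiently large $n$ and all $1\leq m\leq n^22^{-c\Lambda}$,
$$2^{-c\Lambda}\,\kappa\ \leq\ s_n(m)^{1/m}\ \leq\ c\,(\log n)^4\,\kappa.$$
Moreover, for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all sufficiently large $n$ and all $1\leq m\leq n^{3/2-\varepsilon}$,
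$$c_\varepsilon\,\kappa\ \leq\ s_n(m)^{1/m}\ \leq\ 4e\,\kappa.$$
\end{theorem}

In particular, $\log s_n(m)\sim m\log\kappa$ whenever $\log(n^2/m)/\Lambda\to\infty$.

The greatest lengths of elements for $n=6,7,8,9$ are $10,13,16,19$ \cite{Brouwer}. Taking $m$ as large as the theorem permits shows that this linear pattern does not last.

\begin{corollary}
The greatest length of an element of $G_n$ is at least $n^22^{-O(\Lambda)}$, and so is $\log|G_n|$.
\end{corollary}

It is enough to estimate $g_n(m)$. The upper bounds in Theorem~\ref{mainthm} follow from those for $g_n(m)$ in Theorem~\ref{upperthm}. For the lower bounds, note that a prefix of a shortest word is again a shortest word. An element of length between $m$ and $2m$ is therefore the product of one of length exactly $m$ and one of length at most $m$, whence
$$g_n(2m)\leq\bigl(1+s_n(m)\bigr)\,g_n(m).$$
Theorems~\ref{upperthm} and~\ref{lowerthm} will show that $\log g_n(m)=m\log\kappa+O(m\Lambda)$ for all $m\leq n^2$. Since $\kappa(n,2m)\geq\kappa(n,m)/4$, it follows that
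$$\log\bigl(1+s_n(m)\bigr)\geq m\log\kappa-O(m\Lambda).$$
If $c$ and $n$ are large then the right-hand side is positive for $m\leq n^22^{-c\Lambda}$. Hence $s_n(m)\geq1$, and we may replace $1+s_n(m)$ by $2s_n(m)$. For $m\leq n^{3/2-\varepsilon}$ the same theorems, applied with $\varepsilon/2$, allow $O_\varepsilon(m)$ in place of $O(m\Lambda)$. This gives Theorem~\ref{mainthm}.

The reason for the change at $n^{3/2}$ is as follows. In a word of length $m$, the average call teaches its participants at most $d=n^2/m$ scandals. We shall cut any word into cells, each of which matters only within a submatrix with about $d$ rows and $d$ columns. A cell involving more than $d^2$ nodes can be recorded cheaply by writing down this submatrix. In a smaller cell, each caller has at most $d^2$ possible partners. So the effective number of choices per call is at most about $\min(n,d^2)$.

For the matching lower bound, we show that a random word on $N$ nodes can be almost entirely recovered from a matrix with little more than $\sqrt N$ rows and columns. We then run many such words in one network, reusing nodes in such a way that all these matrices remain legible.

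\section{Upper Bounds on Growth}\label{sec_upper}

In this section we prove the upper bounds by encoding the product of a word. We first count words up to equivalence, using the normal form of Cartier and Foata \cite{CF}.

\begin{lemma}\label{traces}
The number of equivalence classes of words of length $m\geq1$ on $b$ nodes is less than $(4b)^m\sum_{i=0}^m b^i/i!$. In particular it is less than $(4b)^me^b$, and if $m\leq b$ it is less than $(4eb^2/m)^m$.
\end{lemma}

\begin{proof}
Let $M_r$ be the set of calls for which the longest chain ending at that call has $r$ terms. Each $M_r$ is a matching, each call in $M_{r+1}$ shares a node with one in $M_r$, and the word is equivalent to $M_1M_2\cdots$. If $|M_1|=i\geq1$, there are at most $b^{2i}/i!$ choices for $M_1$. For each call in $M_{r+1}$, mark one participant covered by $M_r$. The marks can be recorded using $2|M_r|$ bits for each $r$, which is $2m$ bits in all. The partners of the marked nodes can be chosen in at most $b^{m-i}$ ways. This proves the first bound. The sum is at most $e^b$, and if $m\leq b$ it is at most $(b/m)^m\sum_i m^i/i!\leq(eb/m)^m$.
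\end{proof}

The next lemma is the key to the upper bound. By the \textit{size} of a set of calls we mean the number of nodes involved in them. The device of labelling a vertex by the least-ranked vertex reachable from it, in a random ranking, is due to Cohen \cite{Cohen}.

\begin{lemma}\label{cells}
Let $1\leq\Delta\leq n$. The calls of any word of length $m\leq n^2$ on $n$ nodes can be partitioned into \emph{cells} so that:
\begin{itemize}
\item[(a)] the calls of any one node in any one cell are consecutive among the calls of that node;
\item[(b)] the sizes of the cells sum to $O(n^2\log n/\Delta)$;
\item[(c)] for each cell there are calls $u,v$ such that $u\leq x\leq v$ for every $x$ in the cell, and $|P_v\setminus P_u|+|F_u\setminus F_v|<\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h(x)=|P_x|-|F_x|$. By \eqref{monotone}, if $u\leq v$ then
$$h(v)-h(u)=|P_v\setminus P_u|+|F_u\setminus F_v|.$$
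Divide the calls into at most $4n/\Delta$ \textit{slabs} according to the value of $\lfloor h(x)/\Delta\rfloor$. Rank all the calls in a uniformly random order. Among the calls in the same slab as $x$, let $u(x)$ be the least-ranked with $u(x)\leq x$, and $v(x)$ the least-ranked with $x\leq v(x)$. Put two calls in the same cell if they have the same pair $(u(x),v(x))$. Then (c) holds.

The calls of a given node in a given slab are consecutive calls $x_1\leq\dots\leq x_r$ of that node. The sets $D_i$ of calls $y$ in the slab with $y\leq x_i$ increase with $i$. So $u(x_i)$ never returns to a value it has left, and
$$\Pr\bigl[u(x_{i+1})\neq u(x_i)\bigr]=1-\frac{|D_i|}{|D_{i+1}|}\leq\ln\frac{|D_{i+1}|}{|D_i|}.$$
The expected number of changes of $u(x_i)$ is thus at most $\ln m$. The dual statements hold for $v(x_i)$. This proves (a), and shows that the expected sum of the sizes is at most $n\cdot(4n/\Delta)(1+2\ln m)$. Some ranking therefore satisfies (b).
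\end{proof}

\begin{theorem}\label{upperthm}
If $1\leq m\leq n^{3/2}$ then $g_n(m)\leq(4e\kappa)^m$. If $n$ is sufficiently large and $n^{3/2}\leq m\leq n^2$, then $g_n(m)^{1/m}=O(\kappa(\log n)^4)$.
\end{theorem}

\begin{proof}
Calls are idempotent, so every non-identity element of length at most $m$ is the product of a word of length exactly $m$. The first statement now follows from Lemma~\ref{traces}.

For the second, let $A$ be the product of a word of length $m$, and apply Lemma~\ref{cells} with $\Delta=\lceil(n^2/m)(\log n)^2\rceil$. The sum of the sizes of the cells is $S=O(m/\log n)$. Call a cell \textit{large} if its size exceeds $\Delta^2$, and \textit{small} otherwise. Let $A'$ be the product of the word obtained by deleting all calls in large cells.

\begin{claim}\label{small}
The matrix $A'$ can be encoded in $2m\log\Delta+O(m)$ bits.
\end{claim}

\begin{claimproof}
Record the set of nodes and the number of calls of each small cell, and the order in which each node visits the small cells; this order is well defined by (a). These data take $O(S\log n)=O(m)$ bits. Then record, up to equivalence, the word formed by the calls of each small cell. By Lemma~\ref{traces} there are at most $(4\Delta^2)^me^S$ possibilities for all these words together. We now know each node's sequence of partners in the shortened word, and hence we know $A'$.
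\end{claimproof}

For a large cell, with $u$ and $v$ as in (c), define its \textit{summary} to consist of the sets $P_u,P_v,F_u,F_v$ and the submatrix of $A$ on $(P_v\setminus P_u)\times(F_u\setminus F_v)$.

\begin{claim}\label{large}
The summaries of all the large cells can be encoded in $O(m)$ bits.
\end{claim}

\begin{claimproof}
A sample of $\lceil3n\ln n/\Delta^2\rceil$ independent random nodes misses a given large cell with probability at most $n^{-3}$. There are at most $n^2$ cells, so some set $W$ of at most this many nodes meets every large cell. By \eqref{monotone}, for each $w\in W$ there is an ordering of $[n]$ of which $P_x$ is an initial segment for every call $x$ of $w$, and another which does the same for $F_x$. Recording these orderings takes
$$O(|W|\,n\log n)=O\bigl(n^2(\log n)^2/\Delta^2+n\log n\bigr)=O(m)$$
bits.

Now take a large cell and a call $x$ in it involving some $w\in W$. The sets $P_x$ and $F_x$ are determined by $w$ and their cardinalities. Each of the four sets in the summary differs from one of these in fewer than $\Delta$ elements, and the submatrix has at most $\Delta^2$ entries. So the summary takes a further $O(\Delta\log n+\Delta^2)=O(\Delta^2)$ bits. There are at most $S/\Delta^2$ large cells, and the claim follows.
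\end{claimproof}

\begin{claim}\label{decode}
The matrix $A$ is determined by $A'$ and the summaries.
\end{claim}

\begin{claimproof}
Start with $A'$. For each large cell, add $1$s throughout $P_u\times F_u$ and $P_v\times F_v$, and add the $1$s of the recorded submatrix. Every $1$ so obtained is a $1$ of $A$.

Conversely, suppose that $A_{i,j}=1$ with $i\neq j$, and take a chain witnessing this. If the chain avoids the large cells then $A'_{i,j}=1$. Otherwise it contains a call $x$ of a large cell, for which $i\in P_x\subseteq P_v$ and $j\in F_x\subseteq F_u$. If $i\in P_u$ then $(i,j)\in P_u\times F_u$, and if $j\in F_v$ then $(i,j)\in P_v\times F_v$. In the remaining case $(i,j)$ lies in the recorded submatrix.
\end{claimproof}

By Claims~\ref{small}--\ref{decode}, $g_n(m)^{1/m}=O(\Delta^2)=O(\kappa(\log n)^4)$, as required.
\end{proof}

\section{Lower Bounds for Short Words}\label{sec_short}

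In this section we show that a random word with few rounds can be recovered from its product with little extra information, even after many rows and columns of the product have been merged. The outcome is analogous to Pippenger's theorem that the counting bound is attained for networks of one-way connections \cite{Pippenger}.

Throughout the section, $T\geq1$ is an integer and $N\geq2^{10T}$ is an even integer. Let $M_1,\dots,M_T$ be independent uniformly random perfect matchings of $[N]$, which we call \textit{rounds}, and let $R$ be the product of the word $M_1\cdots M_T$. Every row and column of $R$ has at most $2^T$ ones, and every set $P_x$ or $F_x$ has at most $2^T$ elements.

The \textit{diagram} of the word is the following multigraph. Its vertices are the calls, together with a \textit{start} and an \textit{end} for each node. Each node contributes a path which rises from its start, through its $T$ calls, to its end. So $P_x$ indexes the starts below $x$, and $F_x$ indexes the ends above $x$; and $R_{u,v}=1$ exactly if there is a rising path from start $u$ to end $v$. We say that a call is \textit{regular} if the vertices within distance $2T+1$ of it induce a tree.

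\begin{lemma}\label{regular}
The call made by a given node in a given round is regular with probability $1-O(N^{-3/10})$.
\end{lemma}

\begin{proof}
The diagram has maximum degree $4$, so the ball in question has at most $6\cdot9^T$ vertices. Explore it, revealing the second participant of each call when that call is first reached. If every participant revealed is a node not seen before, then each new path is attached to the earlier ones at a single revealed call, and the ball is a tree. Each participant is uniform among the nodes still available in its round, so it has been seen before with probability $O(9^T/N)$. The probability of failure is therefore $O(81^T/N)=O(N^{-3/10})$.
\end{proof}

\begin{lemma}\label{tree}
Let $2\leq r\leq T$, let $x$ be a regular call in round $r-1$, and let $y,y'$ be the calls made by its participants in round $r$. Put $Y=P_y\cup P_{y'}$ and $f=2^{T-r+1}$. Then:
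\begin{itemize}
\item[(a)] $|P_x|=2^{r-1}$ and $|F_y|=|F_{y'}|=f$;
\item[(b)] column $v$ of $R$ is $1$ in all the rows $P_x$ if and only if $v\in F_x$;
\item[(c)] row $u$ of $R$ has at least $f$ ones in the columns $F_x$ if and only if $u\in Y$;
\item[(d)] at most three calls $x'$ in round $r-1$ satisfy $P_{x'}\subseteq Y$.
\end{itemize}
\end{lemma}

\begin{proof}
All the paths considered below lie within distance $2T+1$ of $x$, and hence in a tree. Part (a) and the ``if'' statements are immediate. For the rest, we use the fact that a connected subgraph of a tree contains the path between any two of its vertices.

For (b), choose two starts which reach $x$ through its two lower edges. If both lie below end $v$, then the union of their rising paths to $v$ is connected and so contains $x$. Thus $v\in F_x$.

For (c), we have $F_x=F_y\cup F_{y'}$. If the ones of row $u$ meet both $F_y$ and $F_{y'}$, then the dual of the preceding argument gives $u\in P_x\subseteq Y$. Otherwise they fill one of the two sets, say $F_y$, and the same argument gives $u\in P_y$.

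For (d), the vertices at or below $y$ or $y'$ form a connected subgraph containing just three calls of round $r-1$. If $P_{x'}\subseteq Y$, this subgraph contains two starts which reach $x'$ through its two lower edges. It therefore contains $x'$.
\end{proof}

Let $\lambda,\mu:[N]\to[k]$ be maps chosen independently of the rounds. Merge the rows of $R$ according to $\lambda$ and the columns according to $\mu$, obtaining the $k\times k$ matrix $B$ with
$$B_{i,j}=\max\{R_{u,v}:\lambda(u)=i,\ \mu(v)=j\},$$
where an empty maximum is $0$. Write $H$ for entropy, and put
$$I_r=H(M_r)-H(M_r\mid B,\lambda,M_1,\dots,M_{r-1})\ \geq 0.$$
By independence and the chain rule, $\sum_rI_r$ is the mutual information of $B$ and $(M_1,\dots,M_T)$ given $\lambda$. Hence
\begin{equation}\label{entropy}
\log(\text{number of possible values of }B)\ \geq\ H(B)\ \geq\ \sum_{r=1}^TI_r.
\end{equation}

To bound $I_r$ for $r\geq2$, we try to predict the partner of a node in round $r$ from $B$, $\lambda$ and the earlier rounds. Let $x$ be its call in round $r-1$. Let $K$ be the set of columns of $B$ which are $1$ in all the rows $\lambda(P_x)$, and let $Z$ be the set of rows with at least $2^{T-r+1}$ ones in the columns $K$. The \textit{candidates} are the participants of those calls $x'$ in round $r-1$ with $\lambda(P_{x'})\subseteq Z$. We say that the node is \textit{predictable} if there are at most six candidates and its true partner is among them.

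We can describe $M_r$ by giving, for each node, one of seven symbols (a candidate, or failure), followed in case of failure by the name of its partner. Also $H(M_r)=\log\bigl((N-1)(N-3)\cdots1\bigr)=\frac N2\log N-O(N)$. So if each node is predictable in round $r$ with probability at least $1-\delta$, then
\begin{equation}\label{predict}
I_r\ \geq\ \tfrac N2\log N-O(N)-\delta N\log N.
\end{equation}

We first apply this with no merging.

\begin{theorem}\label{shortthm}
If $n$ is sufficiently large and $1\leq m\leq\frac1{50}n\log n$, then $\log g_n(m)\geq m\log\kappa-O(m)$.
\end{theorem}

\begin{proof}
Distinct matchings have distinct products, so for $m\leq n/2$ we have
$$g_n(m)\geq\frac{n!}{(n-2m)!\,2^mm!}\geq\frac{(n/e)^{2m}}{(2m)^m}=\Bigl(\frac{\kappa}{2e^2}\Bigr)^m.$$

Suppose that $m\geq n/2$, so that $\kappa\leq2n$. Put $T=\lceil4m/n\rceil$ and $N=2\lfloor m/T\rfloor$. Then $n/3-2\leq N\leq n/2$ and $2^{10T}\leq2^{10}n^{4/5}\leq N$. The random word has $TN/2$ calls, which is between $m-T$ and $m$.

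Take $\lambda$ and $\mu$ to be the identity, so that $B=R$. For $r\geq2$, Lemma~\ref{tree} shows that a node whose call $x$ in round $r-1$ is regular has $K=F_x$ and $Z=Y$, and is predictable. By Lemma~\ref{regular}, \eqref{predict} holds with $\delta=O(N^{-3/10})$. It also holds for $r=1$. Indeed, if a node's first call is regular, then the dual of the argument for Lemma~\ref{tree}(b) shows that its partner is the only other node with the same row of $R$. Now \eqref{entropy} gives
$$\log g_n(m)\geq\tfrac{TN}2\bigl(\log N-O(1)\bigr)\geq m\log n-O(m).\qedhere$$
\end{proof}

A \textit{circuit of type $(k,w)$} is a word on $2k+w$ nodes, of which $k$ are numbered \textit{inputs}, $k$ are numbered \textit{outputs} and $w$ are \textit{internal}. Its \textit{transfer matrix} is the $k\times k$ submatrix of its product whose rows are the inputs and whose columns are the outputs.

\begin{proposition}\label{gadget}
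Let $T\geq1$, let $N\geq2^{10T}$ be even, and put
$$k=\bigl\lceil2^{5T}\sqrt N\,\bigr\rceil,\qquad p=\bigl\lceil\log\bigl((\log N)/T\bigr)\bigr\rceil.$$
Then the circuits of type $(k,N)$ with $(T/2+2)N$ calls have at least $N^{(T/2-O(p))N}$ different transfer matrices.
\end{proposition}

\begin{proof}
Choose $\lambda$ and $\mu$ independently and uniformly at random. Let each internal node $u$ call input $\lambda(u)$, then perform the rounds $M_1,\dots,M_T$, and finally let each internal node $v$ call output $\mu(v)$. This circuit has transfer matrix $B$. Put $q=2^p$, and note that
$$2^{10T}\leq k\leq N\leq2^{Tq}\qquad\text{and}\qquad N/k^2\leq2^{-10T}.$$

Say that a set $X$ of rows of $R$ is \textit{clean} if $\lambda$ is injective on $X$ and the following holds: for every column $j$ of $B$ with at least $q$ ones in the rows $\lambda(X)$, there is $v$ with $\mu(v)=j$ such that $B_{\lambda(u),j}=R_{u,v}$ for all $u\in X$. Clean sets of columns are defined dually.

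\begin{claim}\label{clean}
Fix the rounds. Any given set of at most $2^T$ rows, or of at most $2^T$ columns, is clean with probability $1-O(2^{-T})$.
\end{claim}

\begin{claimproof}
By symmetry it suffices to treat a set $X$ of rows. For any set $V$ of rows, let $V^+$ be the set of columns of $R$ having a $1$ in these rows, so that $|V^+|\leq2^T|V|$. Let $U=\{u\notin X:\lambda(u)\in\lambda(X)\}$. Given the values of $\lambda$ on $X$, the other rows lie in $U$ independently, each with probability at most $2^T/k$. Consider the following conditions:
\begin{itemize}
\item[(i)] $\lambda$ is injective on $X$, and $\mu$ is injective on $X^+$;
\item[(ii)] $|U|\leq2^{2T}N/k$;
\item[(iii)] $U^+\cap X^+=\emptyset$, and no column of $R$ has two ones in the rows $U$;
\item[(iv)] $\mu(U^+)\cap\mu(X^+)=\emptyset$, and no $q$ elements of $U^+$ have the same image under $\mu$.
\end{itemize}
Condition (i) fails with probability $O(2^{4T}/k)$, and (ii) with probability at most $2^{-T}$ by Markov's inequality. At most $2^{3T}$ rows have a $1$ in the columns $X^+$, and at most $2^{2T}N$ pairs of rows have a $1$ in a common column. So (iii) fails with probability at most $2^{4T}/k+2^{4T}N/k^2$.

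Conditions (ii) and (iii) depend only on $\lambda$. When they hold, $U^+$ is disjoint from $X^+$ and $|U^+|\leq2^{-7T}k$. Then (iv) fails with probability at most
$$\frac{|U^+|\,|X^+|}k+k\Bigl(\frac{|U^+|}k\Bigr)^q\leq2^{-5T}+2^{-6Tq}.$$
Thus all four conditions hold with probability $1-O(2^{-T})$.

Suppose that they do. The ones of $B$ in the rows $\lambda(X)$ come from the rows $X\cup U$ of $R$. By (iii) and (iv), a column outside $\mu(X^+)$ receives fewer than $q$ of them. By (i) and (iv), a column $\mu(v)$ with $v\in X^+$ receives just those of column $v$ in the rows $X$. So $X$ is clean.
\end{claimproof}

\begin{claim}\label{predictable}
If $p<r\leq T-p$, then each node is predictable in round $r$ with probability $1-O(2^{-T})$.
\end{claim}

\begin{claimproof}
Let $x$ be the node's call in round $r-1$, and use the notation of Lemma~\ref{tree}. By Lemma~\ref{regular} and Claim~\ref{clean}, with probability $1-O(2^{-T})$ the call $x$ is regular and both $P_x$ and $F_x$ are clean. Suppose this is so. Since $|P_x|=2^{r-1}\geq q$, cleanness of $P_x$ and Lemma~\ref{tree}(b) give $K=\mu(F_x)$. Since $f\geq q$, cleanness of $F_x$ and Lemma~\ref{tree}(c) then give $Z=\lambda(Y)$. In particular, the true partner is a candidate.

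By Lemma~\ref{tree}(d), there are at most six candidates unless some call $x'$ in round $r-1$ has $P_{x'}\not\subseteq Y$ but $\lambda(P_{x'})\subseteq\lambda(Y)$. We bound the probability of this last event for any fixed rounds, using $|Y|\leq2^{T+1}$. There are at most $2^{2T+1}$ calls $x'$ in round $r-1$ for which $P_{x'}$ meets $Y$, and each has the stated property with probability at most $2^{T+1}/k$. Each of the others has two elements of $P_{x'}$ outside $Y$, and so has the property with probability at most $(2^{T+1}/k)^2$. The total is $O(2^{3T}/k+2^{2T}N/k^2)=O(2^{-T})$.
\end{claimproof}

The proposition is trivial if $T\leq2p$. Otherwise \eqref{entropy}, \eqref{predict} and Claim~\ref{predictable} show that the logarithm of the number of transfer matrices is at least
$$(T-2p)\bigl(\tfrac N2\log N-O(N)-O(2^{-T}N\log N)\bigr).$$
Since $T\leq\log N$ and $T2^{-T}\leq1$, this is at least $(T/2-O(p))N\log N$.
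\end{proof}

\section{Lower Bounds for Long Words}\label{sec_long}

In this section we complete the proof by running many circuits in one network. Nodes never forget, so when two circuits use the same internal nodes, scandals leak from the inputs of the first to the outputs of the second. We arrange that these leaks affect only blocks of the matrix which we do not intend to read. Axiotis and Fotakis \cite{AF} likewise send successive scandals through one set of nodes, in constructing temporal graphs with no sparse connected spanning subgraph.

A matching in a graph is \textit{induced} if it contains every edge joining two of the vertices it covers. The inputs and outputs of a circuit are its \textit{terminals}, and a terminal is \textit{used} if it is involved in a call.

\begin{lemma}\label{compose}
Let $\Gamma$ be a bipartite graph with $a$ vertices on each side, whose $E$ edges are partitioned into $r$ induced matchings. For each edge $xz$, let $W_{xz}$ be a (possibly empty) circuit of type $(k,w)$. Suppose that these circuits have $\ell$ calls and $u$ used terminals in total. Then there is a circuit of type $(ak,\,rw+2Ek)$, with $\ell+u$ calls and at most $u$ used terminals, whose transfer matrix has the transfer matrix of $W_{xz}$ as its $(x,z)$ block, for every edge $xz$.
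\end{lemma}

\begin{proof}
Take inputs $(x,i)$ and outputs $(z,j)$, where $x$ and $z$ range over the two sides of $\Gamma$ and $i,j\in[k]$. As internal nodes, take a separate set of $2k$ terminals for each circuit $W_{xz}$, and for each matching a set of $w$ nodes which is shared by the circuits of its edges. The word has three stages.
\begin{itemize}
\item[(1)] Each $(x,i)$ calls input $i$ of every circuit $W_{xz}$ in which that input is used.
\item[(2)] The circuits $W_{xz}$ are run one after another.
\item[(3)] Each $(z,j)$ calls output $j$ of every circuit $W_{xz}$ in which that output is used.
\end{itemize}
The numbers of nodes, calls and used terminals are as stated. Let $xz$ be an edge. If the transfer matrix of $W_{xz}$ has a $1$ in position $(i,j)$, then the scandal of $(x,i)$ clearly reaches $(z,j)$.

Conversely, suppose that this scandal reaches $(z,j)$. In stage (1) it can spread only to the $i$th inputs of circuits $W_{xz'}$. In stage (3), node $(z,j)$ can learn only what the $j$th outputs of circuits $W_{x'z}$ knew at the end of stage (2). So some chain in stage (2) leads from input $i$ of a circuit $W_{xz'}$ to output $j$ of a circuit $W_{x'z}$. Circuits belonging to different matchings have no nodes in common, so $xz'$ and $x'z$ lie in the same matching. Since this matching is induced, it contains $xz$, and therefore $z'=z$ and $x'=x$. The first and last calls of the chain thus belong to $W_{xz}$, and hence so does the whole chain. So the transfer matrix of $W_{xz}$ has a $1$ in position $(i,j)$.
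\end{proof}

Dense graphs made of few induced matchings were found by Ruzsa and Szemer\'edi \cite{RS}, using Behrend's spheres \cite{Behrend}. We include a standard geometric version; compare \cite{AMS}.

\begin{lemma}\label{rs}
For each integer $D\geq1$ there is a bipartite graph with $a=2^{D^2+D}$ vertices on each side and $E\geq2^{-5D}a^2$ edges, whose edges are partitioned into at most $a$ induced matchings.
\end{lemma}

\begin{proof}
Let $Q=2^D$. For $x,z\in[Q]^D$ the quantity $\|x-z\|^2$ takes at most $DQ^2$ values. Join $x$ on one side to $z$ on the other whenever it takes its most frequent value $\rho$. This gives at least $Q^{2D}/(DQ^2)\geq2^{-5D}a^2$ edges. Classify the edges by the value of $x+z$, giving at most $(2Q)^D=a$ matchings. If $xz$ and $x'z'$ are distinct edges in one class, then $x-z'$ is the average of the distinct vectors $x-z$ and $x'-z'$. Hence $\|x-z'\|^2<\rho$, and the matchings are induced. Finally, add isolated vertices to each side.
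\end{proof}

We now apply Lemma~\ref{compose} repeatedly. The point is that the extra nodes needed at successive steps add rather than multiply. This iteration was suggested by the layered graphs of Kosowski, Uzna\'nski and Viennot \cite{KUV}, which treat one coordinate at a time.

\begin{proposition}\label{pack}
Let $T,N,k,p$ be as in Proposition~\ref{gadget}, let $a,E$ be as in Lemma~\ref{rs}, and put $L=T/2+4$. Suppose that integers $j\geq0$ and $t\geq1$ satisfy
$$a^jN(5+2ja)\leq n,\qquad (j+1)k\leq N,\qquad t\leq E^j\lfloor N/k\rfloor.$$
Then $\log g_n(tLN)\geq\bigl(1-O(p/T)\bigr)\,tLN\log N$.
\end{proposition}

\begin{proof}
Start with $E^j\lfloor N/k\rfloor$ circuits of type $(k,N)$, of which the first $t$ are as in Proposition~\ref{gadget} and the rest are empty. Combine them in groups of $\lfloor N/k\rfloor$ by Lemma~\ref{compose}, taking $\Gamma$ to be a single matching. This gives $E^j$ circuits of a type $(k_0,w_0)$ with $k_0\leq N$ and $w_0\leq3N$.

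Now combine the circuits in groups of $E$, using the graph of Lemma~\ref{rs}, and do this $j$ times in all. The successive types satisfy $k_{i+1}=ak_i$ and $w_{i+1}\leq aw_i+2a^2k_i$. By induction, $k_i\leq a^iN$ and $w_i\leq a^iN(3+2ia)$. So the final circuit has at most $n$ nodes.

At every step there are at most $2kt$ used terminals in total. The final circuit therefore has at most
$$t(T/2+2)N+2kt(j+1)\leq tLN$$
calls. Its product displays the transfer matrices of the $t$ chosen circuits in fixed positions, and these can be chosen independently. Hence $\log g_n(tLN)\geq t\,(T/2-O(p))N\log N$.
\end{proof}

\begin{theorem}\label{lowerthm}
If $n$ is sufficiently large and $1\leq m\leq n^2$, then $\log g_n(m)\geq m\log\kappa-O(m\Lambda)$. For fixed $\varepsilon>0$, if $n$ is sufficiently large and $1\leq m\leq n^{3/2-\varepsilon}$, then $\log g_n(m)\geq m\log\kappa-O_\varepsilon(m)$.
\end{theorem}

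\begin{proof}
We begin with the second statement. We may assume that $\varepsilon\leq1/4$ and, by Theorem~\ref{shortthm}, that $m\geq\frac1{50}n\log n$. Thus $\kappa=n$. Put
$$T=\Bigl\lfloor\frac\varepsilon6\log n\Bigr\rfloor,\qquad L=\frac T2+4,\qquad t=\Bigl\lceil\frac{5m}{Ln}\Bigr\rceil,\qquad N=2\Bigl\lfloor\frac m{2Lt}\Bigr\rfloor.$$
We have $5m\geq Ln$, so $t\leq10m/(Ln)$ and $n/10-2\leq N\leq n/5$. It follows that $N\geq2^{10T}$, that $p=O_\varepsilon(1)$, and that
$$tk=O\bigl(n^{1/2-\varepsilon}\cdot n^{1/2+5\varepsilon/6}\bigr)=o(N).$$
So Proposition~\ref{pack} applies with $j=0$. Since $m(1-20/n)\leq tLN\leq m$, it gives
$$\log g_n(m)\geq\bigl(1-O_\varepsilon(1/\log n)\bigr)\,m\log N\geq m\log n-O_\varepsilon(m).$$

For the first statement we may now assume that $m\geq n^{5/4}$, so that $\kappa=\min(n,n^4/m^2)$. Let $C\geq21$ be a large absolute constant, to be chosen below. If $\kappa\leq2^{2C\Lambda}$ then the statement follows from $g_n(m)\geq1$. Otherwise let $N$ be the largest even integer not exceeding $2^{-C\Lambda}\kappa$, and put
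$$T=\lfloor\Lambda\rfloor,\qquad L=\frac T2+4,\qquad D=\bigl\lceil(\log n)^{1/3}\bigr\rceil,\qquad t=\Bigl\lfloor\frac m{LN}\Bigr\rfloor.$$
Take $a$ and $E$ from Lemma~\ref{rs}, and let $j\geq0$ be maximal subject to $a^jN(5+2ja)\leq n$. We check the other two hypotheses of Proposition~\ref{pack}; in doing so, the implied constants do not depend on $C$.

We have $a=2^{O(\Lambda)}$ and $j\leq(\log n)/D^2$. By the maximality of $j$, and since $5Dj\leq5\Lambda$,
$$a^jN\geq n\,2^{-O(\Lambda)}\qquad\text{and}\qquad E^j\geq2^{-5\Lambda}a^{2j}.$$
Next, $k\leq2^{5T+1}\sqrt N$. Since $N\geq2^{20T}$, this gives $k\leq2^{1-5T}N$, and hence $(j+1)k\leq N$. Since $N\leq2^{-C\Lambda}n^4/m^2$, it also gives $k\leq2^{5T+1-C\Lambda/2}\,n^2/m$. Therefore
$$E^j\lfloor N/k\rfloor\,N\ \geq\ 2^{-5\Lambda}\,\frac{(a^jN)^2}{2k}\ \geq\ m\,2^{C\Lambda/2-O(\Lambda)}.$$
We choose $C$ so that the right-hand side is at least $m$. Then $t\leq E^j\lfloor N/k\rfloor$, and the proposition applies.

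Finally, $p=O(\log\log n)$ and $m\geq tLN\geq m-Ln\geq m(1-n^{-1/5})$. Hence
$$\log g_n(m)\ \geq\ \Bigl(1-O\Bigl(\frac{\log\log n}\Lambda\Bigr)\Bigr)\,m\log N\ \geq\ m\log\kappa-O(m\Lambda),$$
because $\log N\geq\log\kappa-C\Lambda-1$ and $(\log n\log\log n)/\Lambda=O(\Lambda)$. This completes the proof of the theorem, and with it the proof of Theorem~\ref{mainthm}.
\end{proof}

\end{document}
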